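\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{A note on rigid sheaves with nilpotent endomorphisms on the projective $n$-space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Happel and Zacharia asserts that the only endomorphisms of an indecomposable rigid coherent sheaf on the complex projective space ${\bf P}^n$ are the scalars. We show that this statement is false for every $n\ge 3$. For $n\le 2$, where it is true and known, we give a short proof.
\end{abstract}

\maketitle

A coherent sheaf $F$ on the complex projective space ${\bf P}^n$ is called {\it rigid} if $\Ext^1(F,F)=0$, and {\it simple} if $\End F\cong\mathbb C$. It is {\it exceptional} if it is simple and $\Ext^i(F,F)$ vanishes for every $i>0$. By a theorem of Dr\'ezet \cite{D}, the indecomposable rigid sheaves on ${\bf P}^2$ are exceptional vector bundles. The main theorem of Happel and Zacharia \cite[Theorem 1.5]{HZ} states that an indecomposable rigid sheaf on ${\bf P}^n$ is simple, whatever the value of $n$.

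This note began as a search for a simpler proof of that theorem. No proof of the full statement can be given, because {\it it holds if and only if $n\le 2$}. In the first section we construct, for each $n\ge 3$, an indecomposable rigid vector bundle on ${\bf P}^n$ with a nonzero nilpotent endomorphism. We then locate the step of \cite{HZ} that fails. To our knowledge this failure has not been recorded before. In the second section we prove the part of the statement that is true, working directly with sheaves and without Koszul duality or linear modules.

The counterexample is an extension of two syzygy bundles, and its ingredients are familiar. These syzygy bundles are simple by a result of Marchesi and Prata \cite[Theorem 2.1]{MP}, whose dimension shifting argument we repeat; for the rigidity of the first syzygy bundle compare \cite[Theorem 3.1]{MS}. Removing $\Ext^1$ by a universal extension is a standard device of tilting theory, applied to sheaves by Hille and Perling \cite{HP}. The closest precedent we know is in the work of Kuleshov \cite{K}, where indecomposable rigid bundles that are not simple occur on surfaces with nef anticanonical class. The proof for $n\le2$ combines an argument of Happel and Ringel \cite{HR}, also used in \cite{HZ}, with restriction to an anticanonical elliptic curve as in \cite{KO} and \cite{K}. None of these results is assumed below.

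We write $S=\mathbb C[x_0,\ldots,x_n]$, $J=(x_0,\ldots,x_n)$ and $\cO=\cO_{{\bf P}^n}$, and we denote duals by a star. All sheaves are coherent. We use freely Serre duality and the cohomology of the line bundles $\cO(t)$, see \cite[III.5 and III.7]{H}. The algebra $\End F$ is finite dimensional, and it is local precisely when $F$ is indecomposable. In that case each endomorphism of $F$ is the sum of a scalar and a nilpotent endomorphism.

\section{A rigid indecomposable bundle that is not simple.}

In this section $n\ge 3$. We begin by describing the pair of sheaves that we are looking for.

\begin{lem}\label{ext}
Let $X$ and $Y$ be simple rigid sheaves such that
$$\Hom(Y,X)=0,\qquad \Ext^1(Y,X)=0,\qquad \Ext^1(X,Y)\cong\mathbb C,$$
and let $0\rightarrow Y\stackrel{\iota}\rightarrow E\stackrel{\pi}\rightarrow X\rightarrow 0$ be a nonsplit extension. Then $E$ is rigid and indecomposable, and $\End E\cong\mathbb C\oplus\Hom(X,Y)$, where the second summand is an ideal of square zero.
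\end{lem}

\begin{proof}
Let $\xi\ne0$ be the class of the extension. In the exact sequence
$$\Hom(Y,Y)\rightarrow\Ext^1(X,Y)\rightarrow\Ext^1(E,Y)\rightarrow\Ext^1(Y,Y)=0$$
the first map sends $1_Y$ to $\xi$, so it is onto and $\Ext^1(E,Y)=0$. We also have $\Ext^1(E,X)=0$, since $\Ext^1(X,X)=\Ext^1(Y,X)=0$. Therefore $\Ext^1(E,E)=0$.

Let $f\in\End E$. As $\pi f\iota\in\Hom(Y,X)=0$, the map $f$ induces endomorphisms of $Y$ and of $X$. They are scalars $a$ and $b$, and naturality of the extension class gives $a\xi=b\xi$, so $a=b$. Hence $f-a$ vanishes on $Y$ and takes values in $Y$, that is, $f=a+\iota g\pi$ for a unique $g\in\Hom(X,Y)$. The maps $\iota g\pi$ form an ideal of square zero because $\pi\iota=0$. Thus $\End E$ is local and has the stated form.
\end{proof}

It remains to find such a pair with $\Hom(X,Y)\ne0$. Fix $d\ge1$. For $i\ge 1$, the $i$-th term of the minimal free resolution of $S/J^d$ is generated in the single degree $d+i-1$. Indeed, its generators have at least this degree by minimality. They have at most this degree because the Koszul complex exhibits $\operatorname{Tor}^S_i(S/J^d,\mathbb C)$ as a subquotient of $(S/J^d)\otimes\bigwedge^iS_1$. Since $S/J^d$ has finite length, the resolution sheafifies to an exact complex
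$$\cdots\rightarrow P_2\rightarrow P_1\rightarrow P_0=\cO\rightarrow0,\qquad P_i=\cO(-d-i+1)^{b_i}\ \text{ for } i\ge1.$$
Put $Z_0=\cO$ and $Z_i=\ker(P_i\rightarrow P_{i-1})$ for $i\ge 1$. We write $Z_i^d$ when $d$ has to be specified. The exact sequences
\begin{equation}\label{syz}
0\rightarrow Z_i\rightarrow P_i\rightarrow Z_{i-1}\rightarrow0\qquad(i\ge1)
\end{equation}
show inductively that each $Z_i$ is a vector bundle.

\begin{lem}\label{coh}
Let $1\le i\le n-2$ and $t\in\mathbb Z$.
\begin{enumerate}
\item[(a)] $H^0(Z_i(t))=0$ if $t<d+i$.
\item[(b)] $H^i(Z_i(t))\cong(S/J^d)_t$, and $H^q(Z_i(t))=0$ if $0<q<n$ and $q\ne i$.
\item[(c)] $Z_i$ is simple and rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\bigoplus_tH^0(-(t))$ to the complex $P_\bullet$ gives back the resolution of $S/J^d$. Hence the map $H^0(P_j(t))\rightarrow H^0(Z_{j-1}(t))$ is onto for $j\ge2$, and has cokernel $(S/J^d)_t$ for $j=1$. Taking $j=i+1$ proves (a). Since $H^q(P_j(t))=0$ for $0<q<n$, the sequences \eqref{syz} now give $H^1(Z_1(t))\cong(S/J^d)_t$ and $H^1(Z_j(t))=0$ for $j\ge2$. They also give $H^q(Z_j(t))\cong H^{q-1}(Z_{j-1}(t))$ for $j\ge1$ and $2\le q<n$. Part (b) follows by induction on $i$.

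For (c), let $1\le j\le i$ and $0\le q<n$. As $d\le d+j-1<d+i$, parts (a) and (b) yield
$$\Ext^q(P_j,Z_i)=H^q(Z_i(d+j-1))^{b_j}=0.$$
So for $e=0$ and $e=1$ the connecting maps of \eqref{syz} form a chain of injections
$$\Ext^e(Z_i,Z_i)\hookrightarrow\Ext^{e+1}(Z_{i-1},Z_i)\hookrightarrow\cdots\hookrightarrow\Ext^{e+i}(Z_0,Z_i)=H^{e+i}(Z_i).$$
Since $i+1<n$, part (b) shows that the last space is $\mathbb C$ for $e=0$ and is zero for $e=1$. In particular $Z_i\ne0$, and (c) follows.
\end{proof}

We now choose
$$X=Z_{n-2}^{4}\qquad\text{and}\qquad Y=(Z_1^{n+2})^*(-n-1).$$
Dualizing or twisting a vector bundle does not change the dimensions of its self-extension spaces, so both bundles are simple and rigid by Lemma \ref{coh}. Dualizing and twisting \eqref{syz} for $i=1$ and $d=n+2$, we get an exact sequence
\begin{equation}\label{Y}
0\rightarrow\cO(-n-1)\rightarrow\cO(1)^N\rightarrow Y\rightarrow0,\qquad N=\dim S_{n+2}.
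\end{equation}

\begin{lem}\label{pair}
We have $\Hom(Y,X)=\Ext^1(Y,X)=0$, $\Ext^1(X,Y)\cong\mathbb C$ and $\Hom(X,Y)\ne0$.
\end{lem}

\begin{proof}
The functor $\Hom(-,X)$ turns \eqref{Y} into the exact sequence
\begin{multline*}
0\rightarrow\Hom(Y,X)\rightarrow H^0(X(-1))^N\rightarrow H^0(X(n+1))\\
\rightarrow\Ext^1(Y,X)\rightarrow H^1(X(-1))^N.
\end{multline*}
We use Lemma \ref{coh} with $d=4$ and $i=n-2$. Both $H^0$ terms vanish because $d+i=n+2$, and the $H^1$ term vanishes because $(S/J^4)_{-1}=0$. This proves the first assertion.

For $d=4$ and $j\ge1$ we have $P_j=\cO(-j-3)^{b_j}$. By \eqref{Y}, the bundle $Y(j+3)$ is the quotient of $\cO(j+4)^N$ by $\cO(j+2-n)$. Neither of these has higher cohomology, as $j+2-n>-n-1$. Hence $\Ext^q(P_j,Y)=0$ for all $q>0$, and \eqref{syz} and \eqref{Y} give
$$\Ext^1(Z_{n-2},Y)\cong\cdots\cong\Ext^{n-1}(Z_0,Y)=H^{n-1}(Y)\cong H^n(\cO(-n-1))\cong\mathbb C.$$

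Finally, $X$ is a nonzero subsheaf of $P_{n-2}=\cO(-n-1)^{b_{n-2}}$, so there is a nonzero map $X\rightarrow\cO(-n-1)$. The nonzero bundle $Y(n+1)$ is generated by global sections by \eqref{Y}, so there is an injective map of sheaves $\cO(-n-1)\rightarrow Y$. The composite of the two is a nonzero map $X\rightarrow Y$.
\end{proof}

Putting the lemmas together, we obtain the counterexample.

\begin{thm}\label{main}
For every $n\ge3$ there is an indecomposable vector bundle $E$ on ${\bf P}^n$ with $\Ext^1(E,E)=0$ and $\End E\not\cong\mathbb C$.
\end{thm}

\begin{proof}
By Lemmas \ref{coh} and \ref{pair}, the bundles $X$ and $Y$ satisfy the hypotheses of Lemma \ref{ext}. The middle term of a nonsplit extension $0\rightarrow Y\rightarrow E\rightarrow X\rightarrow0$ is therefore an indecomposable rigid vector bundle. A nonzero map $X\rightarrow Y$ gives a nonzero endomorphism $E\rightarrow X\rightarrow Y\rightarrow E$ whose square is zero.
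\end{proof}

On ${\bf P}^3$, for instance, $X$ is the kernel of the map $\cO(-4)^{35}\rightarrow\cO$ given by all monomials of degree four, and $Y$ is the cokernel of the map $\cO(-4)\rightarrow\cO(1)^{56}$ given by all monomials of degree five. The bundle $E$ has rank $34+55=89$.

\medskip
Let us explain where the argument of \cite{HZ} breaks down; the numbering is that of the arXiv version. A rigid sheaf is represented there, up to a twist, by a linear $S$-module $M$ with $\Ext^1_S(M,M)_0=0$. The proof ends by invoking \cite[Lemma 1.4]{HZ}, which concerns modules of Loewy length two. This requires that $M/J^2M$ have no graded self-extensions. However, \cite[Lemma 1.1]{HZ} controls only those self-extensions of $M/J^2M$ that are induced by self-extensions of $M$, and there may be others.

For an example, let $n\ge2$ and take the linear module $M=J(1)$, which represents $\cO(1)$. We have $\Hom_S(J,S/J)_0=0$ and $\Ext^1_S(J,S)\cong\Ext^2_S(S/J,S)=0$, so $\Ext^1_S(M,M)_0=0$. Graded modules concentrated in degrees $0$ and $1$ are the representations of the Kronecker quiver with $n+1$ arrows, and $\overline M=M/J^2M$ has dimension vector $(a,b)=\left(n+1,\binom{n+2}{2}\right)$. The Euler form of this quiver gives
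\begin{align*}
\dim\End(\overline M)_0-\dim\Ext^1(\overline M,\overline M)_0&=a^2+b^2-(n+1)ab\\
&=\tfrac14(n+1)^2(4-2n-n^2)<0.
\end{align*}
Thus $\overline M$ has nonsplit graded self-extensions although $M$ has none. By Theorem \ref{main}, the gap cannot be repaired when $n\ge3$. The results of \cite[Section 2]{HZ} on Auslander-Reiten components do not use the main theorem of that paper.

\section{Rigid sheaves on the line and on the plane.}

The first two lemmas of this section hold for every $n$. The first is the argument of Happel and Ringel \cite{HR}, applied to the sheaf itself.

\begin{lem}\label{HR}
Let $F$ be an indecomposable rigid sheaf on ${\bf P}^n$, and let $f$ be a nilpotent endomorphism of $F$ with kernel $L$ and cokernel $T$. If $\Ext^2(T,L)=0$, then $f=0$.
\end{lem}

\begin{proof}
As $f$ is nilpotent, $L$ and $T$ are nonzero. Let $I$ be the image of $f$, and let $p\colon F\rightarrow I$ be the induced surjection. The hypothesis makes $\Ext^1(T,F)\rightarrow\Ext^1(T,I)$ surjective. So the extension $\eta\colon 0\rightarrow I\rightarrow F\rightarrow T\rightarrow0$ is the pushout along $p$ of an extension $0\rightarrow F\stackrel{u}\rightarrow W\rightarrow T\rightarrow0$. The pushout square gives an exact sequence
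$$0\rightarrow F\stackrel{(p,u)}\longrightarrow I\oplus W\rightarrow F\rightarrow0,$$
which splits since $F$ is rigid. Write $1_F=ap+bu$ with $a\colon I\rightarrow F$ and $b\colon W\rightarrow F$. The map $ap$ kills $L$, so it is not invertible. Since $\End F$ is local, $bu$ is invertible. Hence $u$ splits, and so does $\eta$. Then $F\cong I\oplus T$, which forces $I=0$.
\end{proof}

The next lemma is well known. Its proof is the classical one showing that a coherent sheaf with a connection is locally free.

\begin{lem}\label{free}
A rigid sheaf $F$ on ${\bf P}^n$ is locally free.
\end{lem}

\begin{proof}
For a global vector field $v$, the rule $g\cdot(s',s)=(gs'+v(g)s,\,gs)$ defines an $\cO$-module structure on $F\oplus F$ which is an extension of $F$ by $F$. This extension has a splitting $s\mapsto(\nabla_vs,s)$, and then $\nabla_v(gs)=v(g)s+g\nabla_vs$.

Choose affine coordinates $z_1,\ldots,z_n$ centered at a closed point $x$. The fields $\partial_i=\partial/\partial z_i$ extend to ${\bf P}^n$. Let $s_1,\ldots,s_r$ be a minimal set of generators of the stalk $F_x$, and suppose that there is a nontrivial relation $\sum g_js_j=0$. Choose it so that $m=\min_j\operatorname{ord}_x(g_j)$ is as small as possible. Then $m\ge1$ because the generating set is minimal, and some $\partial_ig_j$ has order $m-1$. Applying $\nabla_{\partial_i}$ gives
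$$\sum(\partial_ig_j)s_j+\sum g_j\nabla_{\partial_i}s_j=0.$$
When each $\nabla_{\partial_i}s_j$ is expressed in the generators, the second sum contributes only coefficients of order at least $m$. We obtain a relation of order $m-1$, a contradiction. So $F_x$ is free.
\end{proof}

We need three basic facts about vector bundles on a smooth projective curve, see \cite[Chapter 5]{LP}. First, a bundle $V$ that is not semistable has a nonzero proper subbundle $A$ with $\Hom(A,V/A)=0$, namely its maximal destabilizing subbundle. Second, the kernel and the cokernel of a map between semistable bundles of slope $\mu$ are zero or semistable bundles of slope $\mu$. Third, every map from a semistable bundle to a semistable bundle of smaller slope is zero.

\begin{lem}\label{cubic}
Let $F$ be an indecomposable rigid vector bundle on ${\bf P}^2$. Then $F|_C$ is semistable for every smooth cubic curve $C$.
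\end{lem}

\begin{proof}
By Serre duality, $\Ext^1(F,F(-3))\cong\Ext^1(F,F)^*=0$. The exact sequence $0\rightarrow F(-3)\rightarrow F\rightarrow F|_C\rightarrow0$ then shows that the restriction map $\End F\rightarrow\End(F|_C)$ is onto. So $\End(F|_C)$ is local and $F|_C$ is indecomposable. If $F|_C$ were not semistable, there would be an exact sequence $0\rightarrow A\rightarrow F|_C\rightarrow B\rightarrow0$ of nonzero bundles with $\Hom(A,B)=0$. The canonical bundle of $C$ is trivial, so $\Ext^1_C(B,A)\cong\Hom(A,B)^*=0$. The sequence would split, which is impossible.
\end{proof}

We can now settle the remaining dimensions. For $n=2$ the result is Dr\'ezet's.

\begin{thm}\label{plane}
If $n\le2$, every indecomposable rigid sheaf $F$ on ${\bf P}^n$ is an exceptional vector bundle. In particular $\End F\cong\mathbb C$.
\end{thm}

\begin{proof}
By Lemma \ref{free}, $F$ is a vector bundle. Let $f$ be a nilpotent endomorphism of $F$ with kernel $L$ and cokernel $T$. It suffices to prove that $\Ext^2(T,L)=0$. Indeed, Lemma \ref{HR} then shows that $F$ is simple, and the case $f=0$ gives $\Ext^2(F,F)=0$. Since $\Ext^i$ vanishes on ${\bf P}^n$ for $i>n$, we may assume that $n=2$.

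Let $C$ be a smooth cubic. By Lemma \ref{cubic}, the kernel and the cokernel of $f|_C$ are semistable bundles of the same slope $\mu$ as $F|_C$. In particular the rank of $f$ on the fibers is constant along $C$. Any two points lie on a smooth cubic, so $f$ has constant rank on ${\bf P}^2$. Thus $L$ and $T$ are vector bundles, and they restrict to the kernel and the cokernel of $f|_C$. Now $L|_C$ and $T(-3)|_C$ are semistable of slopes $\mu$ and $\mu-9$. A map $L\rightarrow T(-3)$ therefore vanishes along every smooth cubic, and so it is zero. By Serre duality, $\Ext^2(T,L)\cong\Hom(L,T(-3))^*=0$.
\end{proof}

\end{document}
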